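# Doubling the width of a two-dimensional ferromagnet: an inequality for the finite-size corrections and the range of the Izmailian–Hu relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okabe and Kawashima [cond-mat/0107514] traced the amplitude ratios of Izmailian and Hu to an exact relation between cylinders of widths $N$ and $2N$, which they verified in solved Ising models. We show that this relation is the case of equality in an inequality that holds for every finite-range ferromagnet with symmetric discrete spins, at every temperature. At a conformal critical point the inequality gives $c\ge 4x_H$. Equality holds for spin 1/2 on every planar lattice, already at finite length and with arbitrary couplings. For the critical spin-1 Ising model, and at every continuous transition of the square-lattice Blume–Capel model, we prove that the two sides differ by at least a power of $1/N$. The Izmailian–Hu relations therefore cannot hold to all orders in these models.

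PACS numbers: 05.50.+q, 75.10.-b, 64.60.De

---

The transfer matrix of a long cylinder gives direct access to the universal data of a two-dimensional critical point. The leading finite-size terms of the free energy and the inverse correlation length determine the central charge $c$ and the magnetic scaling dimension $x_H$ [1]. The higher terms depend on the lattice, but combinations of them can be the same in many models. It is then natural to ask whether such a combination belongs to a whole universality class or only to its solvable members.

Izmailian and Hu [2] found an infinite family of such combinations. Let $f_N$ and $\xi_N^{-1}$ be the free energy density and the inverse correlation length of a cylinder of width $N$, with the critical expansions

$$
N(f_N-f_\infty)\sim\sum_{k\ge1}\frac{a_k}{N^{2k-1}},\qquad \xi_N^{-1}\sim\sum_{k\ge1}\frac{b_k}{N^{2k-1}} . \tag{1}
$$

For the square, honeycomb and triangular Ising models and a quantum XY chain they obtained

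$$
(2^{2k}-1)\,a_k=(2^{2k-1}-1)\,b_k\qquad\text{for all }k. \tag{2}
$$

Okabe and Kawashima [3] explained this by showing, from the exact spectra of the same models, that

$$
\delta_N\equiv 2N(f_N-f_{2N})-(\xi_N^{-1}-\xi_{2N}^{-1}) \tag{3}
$$

vanishes at every temperature.

Later exact work treated other boundary conditions [4] and the leading correction on general periodic lattices [5]. Beyond solvable models, Giuliani and Mastropietro [6] proved that $c=1/2$ survives weak finite-range perturbations. De Queiroz [7] studied the next order numerically. His fits gave $b_2/a_2\approx1.50$ for spin 1 and $b_2/a_2\approx3.43$ for spin 1/2 with second-neighbor bonds, on opposite sides of the value $15/7$ in Eq. (2). To our knowledge, neither a proof that Eq. (2) fails in such models nor a rule for the direction of the failure has been given.

Here we express $\delta_N$ through a probability and prove three statements.

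**(A)** For every ferromagnet of the class defined below, $\delta_N\ge0$ at all widths and temperatures.

**(B)** For spin 1/2 on any planar periodic lattice, $\delta_N=0$. This follows from an identity at finite length that allows couplings of either sign, varying arbitrarily along the cylinder. At the critical point of any planar periodic spin-1/2 ferromagnet, Eqs. (1) and (2) hold to all orders.

**(C)** For nearest-neighbor ferromagnets on the square lattice, $\delta_N>0$ unless the spin takes just two values. At every continuous critical point of the Blume–Capel model, including that of the spin-1 Ising model, there is a finite $\kappa$ such that

$$
\delta_N\ge N^{-\kappa}\qquad(N\ge2). \tag{4}
$$

We first note what these statements say about the amplitudes. Inserting Eq. (1) in Eq. (3) gives

$$
\delta_N\sim\sum_{k\ge1}\frac{(2^{2k}-1)a_k-(2^{2k-1}-1)b_k}{(2N)^{2k-1}} . \tag{5}
$$

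By (A), the first nonzero numerator is positive. In particular $b_1\le3a_1$, which needs only the leading terms of Eq. (1). With the conformal values $a_1=\pi c/6$ and $b_1=2\pi x_H$, up to a common geometric factor, this reads

$$
c\ge4x_H . \tag{6}
$$

The Ising values $c=1/2$, $x_H=1/8$ saturate the bound. For a ferromagnet with these values the next order gives

$$
15a_2\ge7b_2 . \tag{7}
$$

Finally, Eqs. (1) and (2) together force $\delta_N$ to decay faster than every power of $N$. They are therefore incompatible with Eq. (4).

We begin with the general ferromagnet,

$$
\beta\mathcal H=-\sum_{\langle ij\rangle}J_{ij}s_is_j,\qquad J_{ij}>0 . \tag{8}
$$

The bonds have finite range, form a connected doubly periodic lattice, and may cross. Each spin takes finitely many real values, at least two, with weights $\rho(s)=\rho(-s)>0$.

The cylinder has $N$ unit cells around it and free ends at rows $0$ and $L$. The rows are translates of one another, chosen so that each separates the sites below it from those above. On a planar lattice, a row consists of the sites on a closed curve that goes around the cylinder and meets the lattice only at sites. This may require a longer unit cell, which only rescales $\delta_N$.

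Let $T$ be the row-to-row transfer matrix, with any intermediate spins summed out. Its two eigenvalues of largest modulus give

$$
f_N=N^{-1}\ln\Lambda_0,\qquad \xi_N^{-1}=\ln(\Lambda_0/|\Lambda_1|).
$$

Let $Z_{N,L}$ be the partition function, let $X$ and $Y$ be the total spins of rows $0$ and $L$, and put $C_{N,L}=\langle XY\rangle$. Then

$$
Z_{N,L}^{1/L}\to\Lambda_0,\qquad C_{N,L}^{1/L}\to|\Lambda_1|/\Lambda_0\qquad(L\to\infty). \tag{9}
$$

To see the second limit, take functions $F$ and $F'$ of the two end rows. For large $a$, the functions $aX\pm F$ and $aY\pm F'$ are increasing, so the FKG inequality [8] gives $|\mathrm{Cov}(F,F')|\le a^2C_{N,L}$. Thus $C_{N,L}$ is comparable to the largest covariance between the ends. That covariance is comparable to the largest $2\times2$ minor of $T^L$ divided by $\Lambda_0^{2L}$, and the largest minor grows at the rate $\Lambda_0|\Lambda_1|$.

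We now compare one cylinder of width $2N$ with two independent cylinders of width $N$. Both systems carry two spins $s_i,s_i'$ over each site $i$ of the narrow cylinder. Draw a seam parallel to the axis. Put $\epsilon_{ij}=-1$ for bonds that cross it an odd number of times, and $\epsilon_{ij}=1$ for the others. The wide cylinder arises from the two narrow ones by exchanging $s$ and $s'$ across the seam. In Ginibre's variables [9],

$$
p_i=(s_i+s_i')/2,\qquad q_i=(s_i-s_i')/2,
$$

a bond has weight $\exp[2J_{ij}(p_ip_j+q_iq_j)]$ for the two copies and $\exp[2J_{ij}(p_ip_j+\epsilon_{ij}q_iq_j)]$ for the wide cylinder. The site weight $\rho(p_i+q_i)\rho(p_i-q_i)$ depends only on $|p_i|$ and $|q_i|$.

Expand each bond factor by

$$
e^{u}=e^{-|u|}\left[1+(e^{2|u|}-1)\,\mathbf 1(u>0)\right], \tag{10}
$$

once for $p$ and once for $q$. Call the bond $p$-open or $q$-open when the second term is chosen. For the two copies this defines a probability measure $\Pr$ with expectation $E$. Given the spins, a bond with $p_ip_j>0$ is $p$-open with probability $1-e^{-4J_{ij}p_ip_j}$, and likewise for $q$, all independently. This is the double cluster swapping representation of van Engelenburg, Heeney and Lis [10].

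Call a cycle *odd* if the product of the $\epsilon_{ij}$ along it is $-1$. Let $\mathcal B$ be the event that no odd cycle is $q$-open. Fix all moduli and all open bonds, and sum over the signs of the nonzero $p_i$ and $q_i$. For the two copies, each cluster admits two sign assignments. For the wide cylinder the same is true, except that a $q$-cluster containing an odd cycle admits none. All other weights coincide.

In both systems the total spin of an end row is twice the sum of its $p_i$. The sign average of the product of the two end spins is therefore $4W$, where

$$
W=\sum_{i\in\text{row }0}\ \sum_{j\in\text{row }L}|p_i||p_j|\,\mathbf 1(i,j\text{ lie in one }p\text{-cluster}).
$$

It follows that $Z_{2N,L}C_{2N,L}=4Z_{N,L}^2E[W\mathbf 1_{\mathcal B}]$ and $2C_{N,L}=4E[W]$. Hence

$$
\frac{Z_{2N,L}\,C_{2N,L}}{2Z_{N,L}^2\,C_{N,L}}=\frac{E[W\mathbf 1_{\mathcal B}]}{E[W]}\le1 . \tag{11}
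$$

Let $\mathcal D$ be the event that a $p$-open path joins the two ends. The variable $W$ vanishes off $\mathcal D$, and on $\mathcal D$ it lies between two positive constants independent of $L$. Equations (9) and (11) now give our basic formula,

$$
\delta_N=-\lim_{L\to\infty}\frac1L\ln\Pr(\mathcal B\mid\mathcal D). \tag{12}
$$

This proves (A).

Next let $s_i=\pm1$ and let the lattice be planar. At each site one of $p_i,q_i$ is zero, so a $p$-open path and a $q$-open cycle have no common site. An odd cycle goes around the cylinder, and by planarity it shares a site with every path between the ends. Thus $\mathcal D$ implies $\mathcal B$, and

$$
Z_{2N,L}\,C_{2N,L}=2Z_{N,L}^2\,C_{N,L}. \tag{13}
$$

In particular $\delta_N=0$. The argument applies to any graph drawn without crossings in an annulus and to its double cover, with $X$ and $Y$ summed over sites on the two rims. Both sides of Eq. (13) are polynomials in the $e^{\pm J_{ij}}$, so the identity holds for couplings of any sign. It covers, for example, a planar spin glass whose disorder is repeated twice around the cylinder.

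To finish (B) we need the existence of the series (1). This follows quickly from the results of Cimasoni and Duminil-Copin [11] on the Kac–Ward determinant $P(z,w)$ of a planar periodic ferromagnet. It is a real Laurent polynomial with $P(z,w)=P(1/z,1/w)$. At the critical point it is positive for $|z|=|w|=1$, except for a zero at $(1,1)$. Its zero set is a Harnack curve, whose singular points are ordinary double points [12]. Hence $P(e^{i\theta},e^{i\phi})$ has a positive definite Hessian at the origin.

On the $N\times L$ torus, split the high-temperature series into parts $Z_{00},Z_{10},Z_{01},Z_{11}$, according to the parities of the winding around and along the cylinder. Put $P_{\mu\nu}=\prod_{z^N=\mu}\prod_{w^L=\nu}P(z,w)$. Reference [11] also gives

$$
\begin{aligned}
P_{++}&=(Z_{00}-Z_{10}-Z_{01}-Z_{11})^2, & P_{-+}&=(Z_{00}+Z_{10}-Z_{01}+Z_{11})^2,\\
P_{+-}&=(Z_{00}-Z_{10}+Z_{01}+Z_{11})^2, & P_{--}&=(Z_{00}+Z_{10}+Z_{01}-Z_{11})^2 .
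\end{aligned}
$$

The traces of $T^L$ over states even and odd under spin reversal are $\lambda^{NL}(Z_{00}+Z_{10})$ and $\lambda^{NL}(Z_{01}+Z_{11})$, with $\lambda$ a constant. Since $P_{++}=0$ at criticality, they equal $\frac12\lambda^{NL}(\sqrt{P_{-+}}+\sqrt{P_{--}})$ and $\frac12\lambda^{NL}\sqrt{P_{+-}}$. By Eq. (9), $|\Lambda_1|$ is the spectral radius of the odd sector, because $X$ is odd. Letting $L\to\infty$, we find

$$
\ln\frac{\Lambda_0}{\lambda^N}=\frac12\sum_{r=0}^{N-1}\gamma\Big(\frac{(2r+1)\pi}N\Big),\qquad
\ln\frac{|\Lambda_1|}{\lambda^N}=\frac12\sum_{r=0}^{N-1}\gamma\Big(\frac{2r\pi}N\Big), \tag{14}
$$

where $\gamma(\theta)=(2\pi)^{-1}\int_0^{2\pi}\ln P(e^{i\theta},e^{i\phi})\,d\phi$.

Near the origin, the Weierstrass preparation theorem writes $P$ as a positive analytic function times $[\phi-u(\theta)]^2+v(\theta)^2$. Here $u$ and $v$ are analytic, and $v$ has a simple zero. Integration over $\phi$ shows that $\gamma-|v|$ is analytic. So $\gamma$ is smooth on $[0,2\pi]$ up to the endpoints, and $\gamma(2\pi-\theta)=\gamma(\theta)$. The Euler–Maclaurin formula then yields Eq. (1) with

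$$
\frac{a_k}{2^{2k-1}-1}=\frac{b_k}{2^{2k}-1}=\frac{\pi^{2k-1}B_{2k}}{(2k)!}\,\gamma^{(2k-1)}(0+), \tag{15}
$$

where $B_{2k}$ are the Bernoulli numbers. This completes (B).

We turn to (C) and work on the square lattice. A *block* consists of the sites strictly between rows $tM$ and $(t+1)M$, together with all bonds that touch those sites. Condition on every variable outside a block. Suppose that, for all such conditions and all sites $x,y$ in the lower and upper bounding rows with $p_xp_y>0$,

$$
\Pr(\text{the block contains a }p\text{-open path from }x\text{ to }y\text{ and a }q\text{-open odd cycle}\mid\text{outside})\ge\varepsilon . \tag{16}
$$

We claim that then

$$
\delta_N\ge\varepsilon/M . \tag{17}
$$

If $\mathcal D$ is possible given the outside, take a path that realizes it. Let $x$ be its first site on the lower row and $y$ its last site on the upper row. These sites are joined to the respective ends by outside bonds, and $p_xp_y>0$. The event in Eq. (16) therefore implies $\mathcal D$. With $\mathcal B_t$ the event that block $t$ has no $q$-open odd cycle, we get

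$$
\Pr(\mathcal D\cap\mathcal B_t\mid\text{outside})\le(1-\varepsilon)\Pr(\mathcal D\mid\text{outside}).
$$

The events $\mathcal B_{t'}$ of the other blocks are determined by the outside. Iteration gives $\Pr(\mathcal B\mid\mathcal D)\le(1-\varepsilon)^{\lfloor L/M\rfloor}$, and Eq. (17) follows from Eq. (12). By symmetry we may take $p_x,p_y>0$ when checking Eq. (16).

Suppose the spin has two values $0\le a<b$. Take $M=2$ and put $(s,s')=(b,a)$ on the interior row. Both $p$ and $q$ are positive there, so all the required bonds can be open. Hence $\varepsilon>0$, which is the first assertion of (C).

Crossing bonds have the same effect. For spin 1/2 with both diagonals added and $N\ge3$, take $M=5$. Put $q=1$ on the cycle $(0,2),(1,3),(2,2),(3,2),\dots,(N-1,2)$, and $p=1$ on the other interior sites. A $p$-open path can pass along the diagonal from $(1,2)$ to $(0,3)$, so again $\delta_N>0$.

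The bound (4) requires much more, since the cost of a prescribed configuration is exponential in $N$. The Blume–Capel model has nearest-neighbor coupling $J$, spins $s=0,\pm1$, and weights $\rho(s)=e^{\Delta s^2}$. The spin-1 Ising model is the case $\Delta=0$. We fix a critical point at which the spontaneous magnetization vanishes. Gunaratnam, Krachun and Panagiotis [13] proved that the critical point has this property for every $\Delta\ge-\ln4$. The Gibbs state is then unique, by FKG. Write $S_n=[-n,n]^2$. All constants below may depend on $\Delta$ but not on $n$ or $N$.

We use the dilute random-cluster representation [13,14]. This measure on open sites and bonds has the domain Markov property, is positively associated, and increases with its boundary condition. Closed sites receive spin $0$. Clusters receive independent fair signs, except that those attached to a wired boundary take its sign. We quote three results.

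* At our critical point, $\langle s_0s_x\rangle$ is bounded below by a power of $1/|x|$ for large $|x|$ (Ref. [13], statement (Cont)).
* For the random-cluster measure in $S_{2n}$ with any boundary condition, the probability of a horizontal open crossing of $S_n$ stays bounded away from $0$ and $1$ (Ref. [13], Proposition 6.1, case (ContCrit), which is the case that occurs here).
* There is an increasing homeomorphism $\psi$ of $[0,1]$ with the following property. In any positively associated bond percolation with all the symmetries of $\mathbb Z^2$, if a $6n\times2n$ rectangle is crossed the short way with probability $\alpha$, it is crossed the long way with probability at least $\psi(\alpha)$ (Köhler-Schindler and Tassion [15], Theorem 1).

The proof has four steps.

(i) *There are constants $R$ and $c_0>0$ such that, with all spins outside $S_{Rn}$ fixed to $-1$, a circuit of $+$ spins surrounds $S_n$ with probability at least $c_0$.*

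Bounded $n$ is trivial, so let $n$ be large. Select each horizontal and each vertical lattice line independently with probability $1/n$. Close the selected lines and sample the random-cluster measure in the cells. The resulting measure has all lattice symmetries. It is positively associated, because it is so for fixed lines and decreases when lines are added.

With probability bounded below, no selected line meets $S_{2n+1}$. So $S_n$ is crossed with probability bounded below. By Ref. [15] and positive association, four long crossings form an open circuit in $S_{3n}$ around $S_{n-1}$ with probability at least some $c_1>0$.

Except with probability $4e^{4-R}$, there is a selected line at a distance between $4n$ and $Rn$ on each of the four sides. Given such lines, the circuit is no more likely than in $S_{Rn}$ with free boundary. For large $R$, its probability in $S_{Rn}$ is therefore at least $c_1/2$ with free boundary, and hence with any boundary. Opening the selected lines instead gives the same conclusion for dual circuits.

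Now apply these two bounds at separated scales and enlarge $R$. With wired boundary and with probability bounded below, there is an open circuit around $S_n$ that is itself enclosed by a dual circuit. Its cluster is cut off from the boundary and receives the sign $+$ with probability $1/2$.

(ii) *Conditioning outside $S_{Rn}$ changes probabilities in $S_n$ by at most a constant factor.*

Let $\mu^\tau$ be the spin measure in $S_{Rn}$ with boundary spins $\tau$. Let $\oplus$ and $\ominus$ be the all-plus and all-minus configurations of $S_n$. Conditioning on the outermost circuit in (i) gives $\mu^-(\oplus)\ge c_0\mu^+(\oplus)$. By symmetry, $\mu^+(\ominus)\ge c_0\mu^-(\ominus)$.

The density of $\mu^\tau$ with respect to $\mu^-$ is an increasing function. By FKG, the ratio $\mu^\tau(\eta)/\mu^-(\eta)$ therefore increases with the configuration $\eta$ of $S_n$. Consequently

$$
c_0\le\frac{\mu^+(\ominus)}{\mu^-(\ominus)}\le\frac{\mu^\tau(\eta)}{\mu^-(\eta)}\le\frac{\mu^+(\oplus)}{\mu^-(\oplus)}\le\frac1{c_0}. \tag{18}
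$$

For the two copies and their bond variables, every conditional probability of an event in $S_n$ is thus within a factor $A=c_0^{-4}$ of its value in the infinite plane.

(iii) *Rectangles are crossed by $p$-open paths with $p>0$.*

Call a bond *positive* if it is $p$-open and $p>0$ at its ends. With independent uniform variables $U_{ij}$, this event can be written

$$
U_{ij}<1-\exp[-4J\max(p_i,0)\max(p_j,0)].
$$

It is increasing in $s$, $s'$ and $-U$. The positive bonds are therefore positively associated, whatever spins are held fixed.

In the plane, let $\alpha_n$ be the probability of a $p$-open path from $S_n$ to the boundary of $S_{3n}$. Tile the plane with translates of $S_n$. A long $p$-open path from the origin meets a self-avoiding chain of $\ell$ touching tiles, with $\ell$ proportional to the distance reached. Each of these tiles has such an outgoing path.

There are at most $8^\ell$ chains. Each contains $\ell/K$ tiles whose concentric boxes $S_{3Rn}$ are disjoint, where $K$ depends only on $R$. By (ii), the long path has probability at most $8^\ell(A\alpha_n)^{\ell/K}$. On the other hand, $\langle s_0s_x\rangle=2E[p_0p_x]$ is at most twice the probability that the $p$-cluster of the origin reaches distance $|x|$. Since this correlation does not decay exponentially, $\alpha_n\ge8^{-K}/A$ for every $n$.

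A path from $S_n$ to the boundary of $S_{3n}$ has one of two signs, and it crosses one of four $6n\times2n$ rectangles the short way. So a short positive crossing has probability at least $\alpha_n/8$. We apply Ref. [15] and then (ii). A long positive crossing of $[-3n,3n]\times[-n,n]$, or of its rotation, has probability at least a constant $c_2>0$, whatever is fixed outside $S_{3Rn}$. Similar crossing arguments for two copies of the spin-1/2 model appear in Ref. [16].

(iv) *Equation (16) holds with $M=3N$ and $\varepsilon$ a power of $1/N$.*

Take a horizontal or vertical segment of length at most $N$. Its *diamond* is the set of sites whose distance from the segment is at most half their distance, measured along it, from the nearer tip. Suppose that no spin of the diamond is fixed, except possibly at the tips, and that any fixed tip has $p>0$. We show that positive bonds join the tips inside the diamond with probability at least $N^{-\kappa'}$, for a constant $\kappa'$.

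Put $d_*=20R$. Start on the segment at distance $d_*$ from one tip. From a point at distance $d$ from the nearer tip, advance by $n=\lfloor d/d_*\rfloor$, and stop when $d<d_*$. This takes $O(\ln N)$ steps, and successive values of $n$ differ by at most a factor of two.

At each point with $d\ge d_*$, require long positive crossings of both $6n\times2n$ rectangles centered there. The crossings at successive points intersect. The concentric box $S_{3Rn}$ lies inside the diamond, so each crossing has probability at least $c_2$. Require also that all bonds of the diamond within distance $2d_*$ of a tip be positive, which has probability bounded below. Together these events join the tips. Positive association gives the bound $N^{-\kappa'}$.

The map $s'\to-s'$ exchanges $p$ and $q$, so the same bound holds for $q$.

Now let $x=(x_1,0)$, $y=(y_1,3N)$ and $z=(x_1,N)$. First require $(s_z,s_z')=(1,0)$, which has conditional probability bounded below. Then $p_z=q_z=1/2$. Next use the horizontal diamond that starts at $z$, runs once around the cylinder, and ends at $z$. With probability at least $N^{-\kappa'}$ it contains a $q$-open odd cycle.

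Condition on the spins and $q$-bonds of this diamond, and consider the diamonds of the four segments

$$
x\to z\to(x_1,2N)\to(y_1,2N)\to y .
$$

They meet the first diamond only at $z$. By positive association, all four are traversed by positive bonds with probability at least $N^{-4\kappa'}$. Hence $\varepsilon\ge\mathrm{const}\times N^{-5\kappa'}$. Equation (17) gives Eq. (4), and the proof of (C) is complete.

A few remarks put these results in context. Equation (7) accounts for the opposite deviations found by de Queiroz [7]. In our notation his fits are $(a_2,b_2)=(0.14772,\,0.2212)$ for spin 1 and $(-0.09626,\,-0.3305)$ for second-neighbor bonds. They give $15a_2-7b_2\approx0.67$ and $0.87$, both positive. The ratio $b_2/a_2$ lies on different sides of $15/7$ only because $a_2$ changes sign.

Equation (11) is related to known results on graph coverings. Ruozzi's theorem [17] gives $Z_{2N,L}\le Z_{N,L}^2$ for the Ising ferromagnet. For spin 1/2, Watanabe [18] refined this to an expansion with nonnegative coefficients in arbitrary fields, and the inequality in Eq. (11) can also be extracted from that expansion by two field derivatives. The observation that $p$- and $q$-clusters can meet only at non-Ising sites was used in Ref. [10] to characterize the Pfaffian relations of boundary spins. Our contribution is the formula (12), the planar identity (13), their consequences for the amplitudes, and the critical bound (4).

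The result (4) has two limitations. It does not identify the first order at which Eq. (1) or Eq. (2) fails. Also, it refutes universality only on the standard understanding that the spin-1 model belongs to the Ising class, which we neither prove nor use in the derivation. Admitting further powers $N^{-y}$ in Eq. (1) does not rescue the relations. The natural extension of Eq. (2), with amplitude ratio $(2^{y+1}-1)/(2^y-1)$, cancels every such term from $\delta_N$.

The inequality has a quantum counterpart, in which the order of the violation can be examined explicitly. Consider the periodic chain

$$
H=-\sum_n\left(\sigma^x_n\sigma^x_{n+1}+g\,\sigma^x_n\sigma^x_{n+2}+h\,\sigma^z_n\right),\qquad g\ge0,\quad h>0 . \tag{19}
$$

The Trotter approximation to $e^{-\tau H}$ is the transfer matrix of a ferromagnet, up to a factor per site that cancels in $\delta_N$. Dividing by $\tau$ and letting $\tau\to0$ in (A) and (B), we obtain for the two lowest energies

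$$
\hat\delta_N\equiv E^{(1)}_{2N}-E^{(0)}_N-E^{(1)}_N\ge0, \tag{20}
$$

with equality at $g=0$ for every $h$.

At $g=0$ and $h=1$, introduce Majorana operators [19] with $\sigma^x_n\sigma^x_{n+1}=i\chi_{2n}\chi_{2n+1}$ and $\sigma^z_n=i\chi_{2n-1}\chi_{2n}$. The contractions $G_{a,a+r}=\langle i\chi_a\chi_{a+r}\rangle$ vanish for even $r\neq0$. For odd $r$, in the two lowest states, they are

$$
G^{(0)}_{a,a+r}=\frac1N\csc\frac{\pi r}{2N},\qquad G^{(1)}_{a,a+r}=\frac1N\Big[\cot\frac{\pi r}{2N}+(-1)^a\Big].
$$

By Wick's theorem, $\langle\sigma^x_n\sigma^x_{n+2}\rangle$ is the quadratic form $Q(G)=G_{01}G_{23}+G_{03}G_{12}$. The contraction $G^{(1)}$ at size $2N$ is the mean of $G^{(0)}$ and $G^{(1)}$ at size $N$. First-order perturbation theory therefore gives, with $t_r=\tan(\pi r/4N)$,

$$
\frac{\partial\hat\delta_N}{\partial g}\Big|_{g=0}=\frac N2\,Q\big(G^{(0)}-G^{(1)}\big)=\frac{t_1^2+t_1t_3+t_3-3t_1}{2N}=\frac{\pi^2}{8N^3}+O(N^{-4}). \tag{21}
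$$

The shift of the critical field with $g$ does not affect this derivative, because $\hat\delta_N$ vanishes identically at $g=0$. To first order in $g$, the violation thus begins at $k=2$, with the sign required by Eq. (7). Equation (21) concerns the derivative at fixed $N$; we claim no control of the higher orders in $g$ that is uniform in $N$.

In summary, the relation of Okabe and Kawashima is the extremal case of an inequality obeyed by all the ferromagnets (8). Its defect is the rate at which a cluster running along the cylinder is crossed by a cluster running around it. Such crossings are impossible for planar spin-1/2 models, where the Izmailian–Hu relations hold on every periodic lattice. In the critical Blume–Capel model they occur at a rate no smaller than a power of $1/N$, and the relations fail.

Equation (21) and the data of Ref. [7] suggest that $\delta_N$ is of order $N^{-3}$ for generic nonintegrable ferromagnets of the Ising class. Proving this remains open. The bound (4) would extend to higher spins on the square lattice once step (i) and a power-law lower bound on the critical correlation are available for them.
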